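\documentclass[notoc]{JHEP3}
\usepackage{amsfonts,amssymb,amsmath,cite}
\title{Non-Perturbative Glueball Superpotential Terms for Arbitrary Gauge Group and Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\abstract{The one-instanton correction to the product of two chiral matter operators is computed for an $\mathcal{N}=1$ gauge theory with any simple gauge group, any matter representation and any tree-level superpotential. It supplies the non-perturbative terms left undetermined by the Konishi anomaly in cases where there is no unbroken gauge group on which to match. In a completely Higgsed vacuum, it gives a holomorphic formula for the scale of the Veneziano-Yankielowicz term. When the matter index equals the dual Coxeter number, it gives the exact quantum constraint, and hence the exact glueball superpotential, through a finite Grassmann integral of the classical constraint. The integral is evaluated for $SU(N)$, $Sp(2N)$ and $G_2$, including a case beyond the confining range.}
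\begin{document}

\section{Introduction}
The method of Dijkgraaf and Vafa \cite{DV}, and its formulation through the Konishi anomaly \cite{Konishi,CDSW}, determine how the glueball superpotential of an $\mathcal{N}=1$ gauge theory depends on the tree-level couplings. The non-perturbative part, of which the Veneziano-Yankielowicz term \cite{VY} is the simplest example, requires further input.

Gripaios and Wheater \cite{GW}, building on \cite{BINOR}, obtained this term for the classical groups by comparing vacua with different unbroken subgroups and matching their scales. Their argument needs a non-Abelian group to survive at low energy. It therefore leaves out the theories with as many flavours as colours, or more, and the vacua in which the gauge group is broken completely. The exceptional groups were also left open.

Much is known about these cases individually. The pure gauge condensate has been found for every simple group by compactification \cite{DHK}. Quantum constraints have been deduced, one theory at a time, from symmetry and decoupling \cite{Seiberg,IP,G2,Cho,GN}. Residual instantons in completely broken classical groups were analysed in \cite{AIVW}, and deformations of $\mathcal{N}=2$ theories can be treated by localisation \cite{FMPT}. The anomaly equations with baryons can be integrated for $SU(N)$ with $N$ or $N+1$ flavours \cite{Corley}, but not in general for $N+2$ \cite{AE}. For larger numbers of flavours, Beasley and Witten \cite{BW} computed the instanton-induced $F$-terms of $SU(2)$ SQCD, and this was extended to symplectic and unitary SQCD in \cite{AE2,MPRY}. No formula covering arbitrary group, matter and superpotential appears to have been given.

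Such a formula is derived here. Let $a$ and $b$ be gauge-invariant polynomials in the matter fields. In a Higgs vacuum, $\langle a\rangle\langle b\rangle$ differs from $\langle ab\rangle$, and the difference is due to instantons as small as the distance between the two operators. The idea of computing chiral correlators at short distance, and of separating small instantons from those whose size is set by the Higgs field, is due to Novikov, Shifman, Vainshtein and Zakharov \cite{NSVZ}; see also \cite{AKMRV}. What is new is the evaluation of the small-instanton term in general. The result, equation (\ref{main}), is a polynomial in the fields and couplings. It determines the deformation of every classical relation among the invariants, and the condensate $\langle S\rangle$ in every non-degenerate completely Higgsed vacuum, to first order in the instanton factor.

The general formula is obtained in the next section. In section \ref{fund}, it is reduced to elementary integrals for matter of fundamental type. Section \ref{glue} gives the resulting glueball superpotentials. The classical and exceptional groups are treated in sections \ref{class} and \ref{exc}, and section \ref{disc} discusses what remains open.

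\section{The Quantum Product}
\label{prod}
Consider a theory with simple gauge group $G$ and dual Coxeter number $h$. The chiral superfields lie in an anomaly-free representation $R$ of index $T$, where the fundamental of $SU(N)$ has index $\frac12$, and $W$ is a polynomial superpotential. Write
\begin{gather}
\eta=\Lambda^{3h-T}
\end{gather}
for the instanton factor in the $\overline{\mathrm{DR}}$ scheme. Overall phases of the fermion measure are absorbed in $\eta$ throughout.

Let $\phi$ be a weakly coupled supersymmetric vacuum in which $G$ is broken to a finite group. The derivation uses the standard rules of supersymmetric instanton calculus \cite{NSVZ,SV,DHKM}. Correlators of chiral operators are independent of position and factorise. They are also holomorphic in the couplings, so the leading semiclassical term receives no corrections from $\overline W$ or from higher orders in the gauge coupling. Composite operators are defined by integration over smooth instantons, which will be seen to converge at zero size. If the theory needs a cut-off, instantons at that scale can add local terms to $W$ and to the operators. These belong to the definition of the theory and are set to zero.

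The instanton lies in the $SU(2)$ subgroup of the highest root $\theta$, with standard raising and lowering operators $e$ and $e^\dagger$. The Cartan generator of this subgroup grades the Lie algebra as $\mathfrak g_{-2}\oplus\dots\oplus\mathfrak g_2$, with $\mathfrak g_2=\mathbb C e$ and $\dim\mathfrak g_1=2h-4$. There are $2h$ gaugino zero modes. Four are generated by supersymmetry and superconformal transformations, with parameters $\xi$ and $\bar\beta$. The others are labelled by a Grassmann-odd element $\nu=\nu^At_A$ of $\mathfrak g_1$. Define the bilinear $\Omega$ and the measure $d\nu$ by
\begin{gather}\label{Omega}
\tfrac12\nu^A\nu^B[t_A,t_B]=\Omega\,e,\qquad \int d\nu\;\Omega^{h-2}=(h-2)!\,.
\end{gather}
Since $\mathrm{ad}\,e^\dagger:\mathfrak g_1\to\mathfrak g_{-1}$ is unitary, $\Omega$ has Darboux form in an orthonormal basis. Thus $d\nu$ is the orthonormal Berezin measure for every $G$.

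Take an instanton of unit size at the origin, with position variable $z$, and put $u=1/(1+|z|^2)$. In regular gauge, the two spinor components of the $\nu$ modes are
\begin{gather}
(\lambda_1,\lambda_2)=u^{3/2}\,([e^\dagger,\nu],\,\nu).
\end{gather}
Let $\Psi_\alpha(z)$ be the general matter zero mode, expanded in an $L^2$-orthonormal basis with $2T$ Grassmann coefficients $\psi$. The scalar field is the unique solution of
\begin{gather}\label{eom}
D^2\varphi=4\pi(\lambda_1\Psi_2-\lambda_2\Psi_1)
\end{gather}
which tends, in singular gauge, to $g\phi$ at infinity. Here $g\in G$ is the relative orientation of instanton and vacuum, and the constant $4\pi$ fixes the normalisation of the gaugino field.

For an invariant polynomial $a$, with Hessian $a''$, define
\begin{gather}\label{aF}
a_F(z)=a''(\varphi(z))\big(\Psi_1(z),\Psi_2(z)\big),\qquad
\mathcal W=\int d^4z\;W_F(z).
\end{gather}
Up to sign, $a_F$ is the top component of the superfield $\mathbf a(z,\vartheta)=a(\varphi+\vartheta^\alpha\Psi_\alpha)$. As $\Psi=O(|z|^{-3})$, the three components of $\mathbf a$ are $O(1)$, $O(|z|^{-3})$ and $O(|z|^{-6})$. The remaining four gaugino modes shift $\vartheta$ by $\xi+z\bar\beta$, where $z$ is regarded as a quaternion. The operator $a$ is therefore replaced by $\mathbf a(z,\xi+z\bar\beta)$, while $\mathcal W$ is independent of $\xi$ and $\bar\beta$.

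For an instanton of size $\rho$ at $x_0$, set $z=(x-x_0)/\rho$. Take the scalar, gaugino and matter fermion to be $\varphi(z)$, $\lambda(z)$ and $\rho^{-2}\Psi(z)$. This preserves (\ref{eom}), the value of $\mathcal W$ and the norms of the matter modes. The scalar kinetic and Yukawa terms reduce to a surface term $\rho^2\bar\phi\cdot\sigma$, where $\sigma$ comes from the $|z|^{-2}$ tail of the scalar field. It is independent of $\xi$ and at most linear in $\bar\beta$.

The non-zero modes cancel between bosons and fermions. The bosonic zero modes give $d^4x_0\,d\rho\,\rho^{4h-5}$, and each gaugino mode gives $\rho^{-2}$. The measure is thus
\begin{gather}\label{measure}
\eta\,\mathcal C\;\frac{d^4x_0\,d\rho}{\rho^5}\;dg\,d\nu\,d\psi\,d^2\xi\,d^2\bar\beta\;
e^{\mathcal W-\rho^2\bar\phi\cdot\sigma},
\end{gather}
where $\int dg=1$ and $\mathcal C$ is a number depending only on $G$.

The dependence of $\mathcal C$ on $G$ is found as follows. Every zero mode contributes a Jacobian which depends only on its $SU(2)$ representation. These combine into a factor of the form $k_0k_1^h$, with $k_0$ and $k_1$ universal. The only other factor is the volume of the space of orientations.

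The centred moduli space is the minimal nilpotent orbit, a hyperk\"ahler cone of complex dimension $n=2h-2$ \cite{Kronheimer}. Its holomorphic functions of degree $2k$ in $\rho$ form the representation of highest weight $k\theta$. By the Weyl formula, this has dimension $2c_Gk^{n-1}+\dots$, where
\begin{gather}\label{cG}
c_G=\frac12\prod_{\alpha:\,(\alpha,\theta)>0}\frac{(\theta,\alpha)}{(\rho_{\mathrm W},\alpha)}
\end{gather}
and $\rho_{\mathrm W}$ is the Weyl vector. For a Ricci-flat K\"ahler cone, the volume of the link divided by that of $S^{2n-1}$ is $\lim_{t\to0}t^n\sum e^{-t\deg}$, the sum running over a homogeneous basis of holomorphic functions \cite{MSY}. Here the limit is $2c_G(n-1)!/2^n$, so the volume is $4c_G(\pi/2)^n$. Hence $\mathcal C=k_0k_1^h\,c_G$, after a redefinition of $k_0$ and $k_1$.

Now compare $\langle a(x)b(y)\rangle=\langle a\rangle\langle b\rangle$ with $\langle ab\rangle$ as $y\to x$. Fix a size $\rho_0$ which is small compared with all Compton wavelengths. Instantons with $\rho>\rho_0$ give an integrand continuous at $y=x$, and cancel in the difference. For $\rho<\rho_0$, use (\ref{measure}) and put $\delta=(y-x)/\rho$. After a shift of $\xi$, the correlator is
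\begin{gather}
\eta\,\mathcal C\int dg\,d\nu\,d\psi\;e^{\mathcal W}\int_0^{\rho_0}\frac{d\rho}{\rho}\int d^4z\,d^2\xi\,d^2\bar\beta\;
e^{-\rho^2\bar\phi\cdot\sigma}\,\mathbf a(z,\xi)\,\mathbf b(z+\delta,\xi+\delta\bar\beta).
\end{gather}
Expand in the explicit $\delta\bar\beta$. There are three terms, and in each the $z$ integral is bounded uniformly in $\delta$, by the decay rates noted above.

In the term of order zero, both components of $\bar\beta$ must come from $\sigma$. This supplies a factor $\rho^4$, so the limit $y\to x$ may be taken under the integral. It gives the contribution of the same instantons to $\langle ab\rangle$.

In the term of first order, one component of $\bar\beta$ comes from $\sigma$. The integrand then carries the factor $\rho^2|\delta|=\rho|x-y|$, and the term vanishes in the limit.

The term of second order is proportional to $|\delta|^2a_F(z)b_F(z+\delta)$. The $z$ integral of $a_Fb_F$ is $O(|\delta|^{-6})$ at large $\delta$, so the $\rho$ integral converges and is concentrated at $\rho\sim|x-y|$. In the limit, $e^{-\rho^2\bar\phi\cdot\sigma}\to1$. Since the correlator does not depend on the direction of $y-x$, one may average over it. This turns $|\delta|^2d\rho/\rho$ into $d^4\delta/2\pi^2|\delta|^2$.

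Altogether,
\begin{gather}\label{product}
\langle a\rangle\langle b\rangle=\langle ab\rangle+\eta\,\Delta(a,b)+O(\eta^2),
\end{gather}
where
\begin{gather}\label{main}
\Delta(a,b)=c_G\int dg\,d\nu\,d\psi\;e^{\mathcal W}\int d^4z\,d^4z'\;\frac{a_F(z)\,b_F(z')}{|z-z'|^2}.
\end{gather}
A prefactor $k_0k_1^h$, into which the universal numerical factors have been collected, has been set to one. The two constants are non-zero and independent of $G$, $R$ and $W$, so they can be read off from two known cases. In section \ref{class}, $SU(2)$ and $SU(3)$ will show that $k_0=k_1=1$.

The solution of (\ref{eom}) is of first degree in $\phi$, so $\Delta(a,b)$ is an invariant polynomial in $\phi$, with no dependence on $\bar\phi$. In each of $a_F$, $b_F$ and $\mathcal W$, the degree in $\psi$ exceeds the degree in $\nu$ by two. Saturating both integrals therefore takes exactly $T-h$ factors of $\mathcal W$.

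Let $X_I$ be homogeneous generators of the invariants. A classical relation is a polynomial $f$ for which $f(X(\phi))$ vanishes identically. The corresponding composite operator is then zero, and repeated use of (\ref{product}) gives
\begin{gather}\label{deform}
f(\langle X\rangle)=\eta\,\Delta f+O(\eta^2).
\end{gather}
Here $\Delta f$ is defined on monomials by
\begin{gather}\label{iterate}
\Delta(X_1\cdots X_n)=\sum_{k=2}^n\Delta(X_1\cdots X_{k-1},X_k)\,X_{k+1}\cdots X_n .
\end{gather}

\section{Matter of Fundamental Type}
\label{fund}
Call $R$ of fundamental type if it contains only singlets and doublets of the instanton $SU(2)$, so that $R=R_{-1}\oplus R_0\oplus R_1$. This covers the defining representations of the classical groups, the antisymmetric tensors of $SU(N)$ and $Sp(2N)$, and the spinors. It also covers the $\mathbf 7$, $\mathbf{26}$, $\mathbf{27}$ and $\mathbf{56}$ of the exceptional groups, and all direct sums.

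In this case $\psi$ is an odd element of $R_{-1}$, and $(\Psi_1,\Psi_2)=\pi^{-1}u^{3/2}(\psi,e\psi)$. Since $\nu e\psi=0$ and $e^\dagger e\psi=\psi$, the right-hand side of (\ref{eom}) is $-8u^3\nu\psi$, which lies in $R_0$. Also $\partial^2u=-8u^3$. Split $g\phi=\phi_s+\phi_d$ into singlet and doublet parts. Up to the $SU(2)$ rotation $z/|z|$, the solution is
\begin{gather}
\varphi_u=\phi_s+\sqrt{1-u}\;\phi_d+u\,\nu\psi .
\end{gather}
Define
\begin{gather}
\omega_a(\varphi)=a''(\varphi)(\psi,e\psi).
\end{gather}
This is unchanged by an $SU(2)$ rotation of $\varphi$, because the doublet indices are contracted antisymmetrically. Hence $a_F=\pi^{-2}u^3\omega_a(\varphi_u)$.

Now $d^4z=\pi^2(1-u)u^{-3}du$, and the angular average of $|z-z'|^{-2}$ is $1/\max(|z|^2,|z'|^2)$. Equation (\ref{main}) becomes
\begin{gather}\label{line}
\Delta(a,b)=c_G\int dg\,d\nu\,d\psi\;e^{\mathcal W}\int_0^1\!du\int_0^1\!dv\;K(u,v)\,\omega_a(\varphi_u)\,\omega_b(\varphi_v),\\
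K(u,v)=\min(u,v)\,\big(1-\max(u,v)\big),\qquad
\mathcal W=\int_0^1du\,(1-u)\,\omega_W(\varphi_u).\nonumber
\end{gather}
The integrand is a polynomial in $u$ and $v$ times $K$, so the only integral needed is
\begin{gather}\label{moment}
\int_0^1\!du\int_0^1\!dv\;K(u,v)\,u^{p-2}v^{q-2}=\frac1{pq(p+q-1)}.
\end{gather}

The field-independent part of $\Delta f$ simplifies further. Suppose that $R$ contains no gauge singlets. For $a$ homogeneous of degree $p$, put
\begin{gather}
\hat a=\frac1p\,\omega_a(\nu\psi).
\end{gather}
Gauge invariance says that $a'(\varphi)(t\varphi)=0$ for each generator $t$. Differentiating along a vector $r$ gives $a''(\varphi)(r,t\varphi)+a'(\varphi)(tr)=0$. Substitute $t=\nu$, $r=\psi$ and $\varphi=\nu\psi$. By (\ref{Omega}) the first term is $-\Omega\,\omega_a(\nu\psi)$, and by Euler's theorem the second is $p\,a(\nu\psi)$. This proves the first of the identities
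\begin{gather}\label{hat}
a(\nu\psi)=\Omega\,\hat a,\qquad \widehat{ab}=\Omega\,\hat a\,\hat b .
\end{gather}
For the second, note that at a point of $R_0$ the gradient of an invariant vanishes along $R_{\pm1}$. There $\omega_{ab}=a\omega_b+b\omega_a$, and the first identity can be applied to $a$ and $b$.

At $\phi=0$ only the last term of (\ref{iterate}) survives, and $\omega_a(\varphi_u)=p\,u^{p-2}\hat a$. Let $f$ be a relation of degree $D$ in $\phi$ among a minimal set of generators. Then (\ref{moment}) and (\ref{hat}) give
\begin{gather}\label{const}
\Delta f\big|_{\phi=0}=\frac{c_G}{D-1}\int d\nu\,d\psi\;
\exp\Big(\sum_p\frac{\hat W_p}{p-1}\Big)\;\frac{f(\Omega\hat X)}{\Omega^2},
\end{gather}
where $W_p$ is the part of $W$ of degree $p$. The quotient means that each monomial $X_1\cdots X_n$ of $f$ is replaced by $\Omega^{n-2}\hat X_1\cdots\hat X_n$.

\section{The Glueball Superpotential}
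\label{glue}
Consider first a completely Higgsed vacuum, for arbitrary $G$, $R$ and $W$. More precisely, let $\phi$ be a $D$-flat critical point of $W$ which is non-degenerate modulo gauge transformations, and whose stabiliser acts trivially on $R$. One may assume that $T\ge h$, since a massive adjoint field can be added without affecting the vacuum.

The classical moduli space is smooth at $\phi$, and the quotient map is a submersion there \cite{Luna}. The differential of $W$ on the moduli space therefore vanishes. Equivalently, $W-W(\phi)$ lies in the square of the maximal ideal of that point:
\begin{gather}\label{square}
W=W(\phi)+\sum_ia_ib_i,
\end{gather}
where the $a_i$ and $b_i$ are invariant polynomials vanishing at $\phi$. Their expectation values are $O(\eta)$, so (\ref{product}) gives
\begin{gather}
\langle W\rangle=W(\phi)-\eta\sum_i\Delta(a_i,b_i)+O(\eta^2).
\end{gather}

Write the vacuum value of the effective superpotential as $W(\phi)+W_1+O(\eta^2)$. Under the $R$-symmetry which leaves $\phi$ fixed, the couplings have charge $2$ and $\eta$ has charge $2(h-T)$. So $W_1$ is homogeneous of degree $T-h+1$ in the couplings. Differentiating with respect to their overall scale gives $\langle W\rangle=W(\phi)+(T-h+1)W_1$ to this order. Differentiating with respect to $\log\eta$ gives $\langle S\rangle=W_1$.

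It follows that, to first order in $\eta$, the vacuum is described by
\begin{gather}\label{higgs}
W_{\mathrm{eff}}=W(\phi)+S\Big(1-\log\frac{S}{\Lambda_\phi^3}\Big),\qquad
\Lambda_\phi^3=\langle S\rangle=-\frac{\eta}{T-h+1}\sum_i\Delta(a_i,b_i).
\end{gather}
The glueball term is absent at this order if the sum vanishes. Equation (\ref{higgs}) is the Veneziano-Yankielowicz term of the trivial unbroken group, the case `$SU(1)$' singled out in \cite{GW}. There is no low energy gauge coupling from which its scale could be obtained by matching.

Next let $T=h$, and suppose that $G$ is broken to a finite group at a generic point. Now $\eta$ and $\phi$ are both neutral under the $R$-symmetry, whereas $S$ and the couplings have charge two. Chiral ring relations are polynomial in all of these, so the quantum version of a classical relation involves neither $S$ nor the couplings.

Furthermore, $\eta$ has the same charge as $\phi^{2h}$ under phase rotations of the matter fields. For a relation of degree $D$, the coefficient of $\eta^k$ thus has degree $D-2hk$. Consequently
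\begin{gather}\label{exact}
f(X)=\eta\,\Delta f\qquad\text{is exact for } T=h,\ D<4h .
\end{gather}
This includes the constraints whose deformation is field-dependent. For $D=2h$ and matter of fundamental type, $\Delta f$ is the number
\begin{gather}\label{kappa}
\kappa=\frac{c_G}{2h-1}\int d\nu\,d\psi\;\frac{f(\Omega\hat X)}{\Omega^2}.
\end{gather}

Suppose that this is the only relation and that $\kappa\ne0$. The vacua are the critical points of $W_{\mathrm{tree}}(X)$ on $f=\kappa\eta$. Imposing the constraint with a multiplier, in the manner of \cite{ILS}, gives
\begin{gather}\label{weff}
W_{\mathrm{eff}}=W_{\mathrm{tree}}(X)+S\log\frac{\kappa\,\eta}{f(X)}.
\end{gather}
The $X$ equations imply $\sum_I(\deg X_I)X_I\partial_IW_{\mathrm{tree}}=2hS$. This is the Konishi anomaly, so the multiplier is indeed the glueball superfield. Equation (\ref{weff}) is exact for any $W_{\mathrm{tree}}$.

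In particular, let $W_{\mathrm{tree}}$ be a mass term for all the matter. The solution of the $X$ equations has $W_{\mathrm{tree}}=hS$ and $X_I\propto S^{(\deg X_I)/2}$, so that $f\propto S^h$. Then (\ref{weff}) becomes
\begin{gather}\label{vy}
W_{\mathrm{eff}}=hS-S\log\frac{S^h}{a_G\,\Lambda_L^{3h}},
\end{gather}
with $\Lambda_L$ the scale of the pure gauge theory. This is the Veneziano-Yankielowicz superpotential. The constant $a_G$, which appears in \cite{GW} as a constant of integration, is now determined by $\kappa$, in one scheme common to all groups.

\section{Special Unitary and Symplectic Groups}
\label{class}
For $SU(N)$, equation (\ref{cG}) gives $c_G=1/[(N-1)!\,(N-2)!]$. Take $N$ flavours, so that $f=\det M-B\tilde B$.

Choose $e=E_{12}$ and $\nu=\sum_{c\ge3}(p_cE_{c2}+q_cE_{1c})$, whence $\Omega=\sum q_cp_c$. The coordinates $\psi$ are $Q^i_2=x_i$ and $\tilde Q^1_j=y_j$. Then $\nu\psi$ has components $Q^i_c=p_cx_i$ and $\tilde Q_j^c=-q_cy_j$. Let bold letters denote ordered products, such as $\mathbf x=x_1\cdots x_N$. One finds
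\begin{gather}
\hat M_{ij}=-x_iy_j,\qquad \hat B=-s\,(N-1)!\,\mathbf p\mathbf x,\qquad
\hat{\tilde B}=(-1)^{N-1}s\,(N-1)!\,\mathbf q\mathbf y,
\end{gather}
with $s=(-1)^{(N-2)(N-3)/2}$. Therefore
\begin{gather}
\Omega^{N-2}\det\hat M-\hat B\hat{\tilde B}
=(-1)^{N+1}\Big[N!\,(N-2)!+(N-1)!^2\Big]\,\mathbf{qpxy}.
\end{gather}
The bracket equals $(2N-1)(N-1)!\,(N-2)!$, so $\kappa=1$.

Had the universal constants been retained, the result would have been $k_0k_1^N$. In the $\overline{\mathrm{DR}}$ scheme the constraint is $\det M-B\tilde B=\Lambda^{2N}$ \cite{Seiberg,FP}. The cases $N=2,3$ thus give $k_0=k_1=1$, as was stated in section \ref{prod}. Every other number below is an output. With masses, $M=Sm^{-1}$, the baryons vanish and $\Lambda_L^{3N}=\eta\det m$, so $a_G=1$.

For $Sp(2N)$ with $2N+2$ fundamentals, $h=N+1$ and $f=\mathrm{Pf}\,M$. The representation of highest weight $k\theta$ is the symmetric tensor of rank $2k$, so $c_G=2^{2N-2}/(2N-1)!$. Up to sign, $\hat M^{ij}=\psi^i\psi^j$, whose Pfaffian consists of $(2N+1)!!$ equal terms. Hence
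\begin{gather}
\kappa=\frac{2^{2N-2}}{(2N-1)!}\;\frac{(N-1)!\,(2N+1)!!}{2N+1}=2^{N-1}.
\end{gather}
This gives $a_G=2^{N-1}$, in agreement with \cite{IP,DHK}.

Three further checks test the other ingredients of the formula. The first concerns the dependence on $W$. Take $SU(N)$ with $N+1$ flavours and a source $\tilde b$ for $\tilde B$. The relation $MB=0$ has $D=N+2$ and contributes $N+1$ equal terms to (\ref{const}). Up to sign, its deformation is
\begin{gather}
\eta\,\frac{c_G}{N+1}\cdot\frac{(N-1)!\,\tilde b}{N-1}\cdot(N+1)(N-1)!=\eta\,\tilde b,
\end{gather}
as required by the confining superpotential of \cite{Seiberg}.

The second concerns the dependence on $\phi$. Take $SU(2)$ with four doublets and let $\Box=\partial_{12}\partial_{34}-\partial_{13}\partial_{24}+\partial_{14}\partial_{23}$, where $\partial_{ij}=\partial/\partial M^{ij}$. Each invariant has a unique representative with $\Box a=0$. Those of degree $k$ in $M$ are spanned by flavour rotations of $(M^{12})^k$, from which $\omega_a=-(k+1)\sum_{i<j}\psi^i\psi^j\partial_{ij}a$. Since $K(1-u,1-v)=K(u,v)$, equations (\ref{line}) and (\ref{moment}) give, for $b$ of degree $l$,
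\begin{gather}
\Delta(a,b)=\frac{\Box(ab)}{k+l+1}.
\end{gather}
On the other hand, write $ab$ as its harmonic part plus $q\,\mathrm{Pf}\,M$. Then $\Box(ab)=(k+l+1)q$ modulo $\mathrm{Pf}\,M$. So (\ref{product}) reproduces multiplication of functions on $\mathrm{Pf}\,M=\eta$, for all $a$ and $b$.

The third concerns (\ref{higgs}). Take $SU(N)$ with $N$ flavours and $W=mM_{NN}+\frac\mu2\mathrm{tr}(M'-v)^2$, where $M'$ is the upper block of size $N-1$. At the vacuum $M'=v$, write $f=v^{N-1}M_{NN}+f_2$, where $f_2$ is a sum of products of invariants vanishing there. Then $mM_{NN}=-mf_2/v^{N-1}$ has the form (\ref{square}). The quadratic term in $W$ does not contribute, since it cannot absorb the zero modes of the last flavour. Hence $\Lambda_\phi^3=\eta m/v^{N-1}$, which is the value found by Affleck, Dine and Seiberg \cite{ADS}.

\section{Exceptional Groups}
\label{exc}
For $G_2$, one has $h=4$ and $c_G=3/40$, and each $\mathbf 7$ has index one. The invariants $M_{ij}$, $B_{ijk}$ and $C_{ijkl}$ are built from the metric, the invariant three-form and its dual. The forms have components $0,\pm1$ in a suitable orthonormal basis. Regard $B$ and $C$ as forms on flavour space, and $M_i$ as the one-form with components $M_{ij}$. For one choice of the sign of $C$, there is the classical relation
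\begin{gather}\label{r}
r_i\equiv\iota_iB\wedge B-2M_i\wedge C=0 .
\end{gather}
With four flavours there is a single relation \cite{G2},
\begin{gather}
f=\det M-C^2-B^iM_{ij}B^j,
\end{gather}
where $C=C_{1234}$ and $B^i=\frac16\epsilon^{ijkl}B_{jkl}$.

Under the $SU(2)$ which commutes with the instanton, $\psi_i=(x_i,y_i)$ is a doublet, $\nu=(\nu_0,\dots,\nu_3)$ is a quadruplet and $R_0$ is a triplet. Covariance fixes
\begin{gather}
w=\nu\psi=(\nu_0x+\nu_1y,\ \nu_1x+\nu_2y,\ \nu_2x+\nu_3y),
\end{gather}
up to the scale of $\nu$, which drops out by (\ref{Omega}). On $R_0$ the metric is $w_1w_3'+w_3w_1'-2w_2w_2'$, and the three-form is $\sqrt2\det$. One has $\hat M_{ij}=x_iy_j+x_jy_i$, and $M(\nu\psi)=\Omega\hat M$ then gives
\begin{gather}
\Omega=3\nu_1\nu_2-\nu_0\nu_3,\qquad\int d\nu\;\nu_0\nu_1\nu_2\nu_3=-\tfrac13 .
\end{gather}

For a binary form, let $[\,\cdot\,]$ denote the signed sum over all assignments of the flavour labels to its factors. For example, $[x^3]_{ijk}=6x_ix_jx_k$. Then
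\begin{align}
\hat B&=-\tfrac{\sqrt2}{3}\,\big[\nu_0x^3+3\nu_1x^2y+3\nu_2xy^2+\nu_3y^3\big],\label{hatB}\\
\hat C&=\tfrac12\,\big[\nu_0\nu_1x^4+2\nu_0\nu_2x^3y+(\nu_0\nu_3+3\nu_1\nu_2)x^2y^2+2\nu_1\nu_3xy^3+\nu_2\nu_3y^4\big].\label{hatC}
\end{align}
Equation (\ref{hatB}) follows from $\sqrt2\det(w_i,w_j,w_k)=\Omega\hat B_{ijk}$, since multiplication by $\Omega$ is injective on terms linear in $\nu$. It shows that $B(w,\psi,e\psi)=(w,j)$, with $j=-\sqrt2(y^2,-xy,x^2)$. Relation (\ref{r}) gives $C(w,w',\psi,e\psi)=\sqrt2\det(w,w',j)$ for $w,w'\in R_0$. Thus $\omega_C=\frac1{\sqrt2}[\det(w,w,j)]$, which is (\ref{hatC}).

These expressions hold for any number of flavours. In using them, $SU(2)$ invariance shortens the work. An invariant quadratic in $\nu$ is fixed by its $\nu_0\nu_3$ term. A product of two spin-two bilinears is five times the term with $\nu_0\nu_1$ from the first factor and $\nu_2\nu_3$ from the second.

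For four flavours, each permutation contributes $2^{\#\mathrm{cycles}}\,\mathbf{xy}$ to $\det\hat M$, for a total of $5!\,\mathbf{xy}$. Next, $\hat C$ contains $12(\nu_0\nu_1\mathbf x+\nu_2\nu_3\mathbf y)$. Finally, $\hat B^i$ contains $-2\sqrt2(\nu_0\partial_i\mathbf x+\nu_3\partial_i\mathbf y)$, and $\partial_i\mathbf x\,\hat M_{ij}\,\partial_j\mathbf y=-20\,\mathbf{xy}$. Therefore
\begin{gather}
\det\hat M=120\,\mathbf{xy},\qquad
\hat C^2=720\,\nu_0\nu_1\nu_2\nu_3\,\mathbf{xy},\qquad
\hat B^i\hat M_{ij}\hat B^j=-320\,\Omega\,\mathbf{xy},
\end{gather}
and (\ref{kappa}) gives
\begin{gather}
\kappa=\frac3{40}\cdot\frac17\,(240+240+640)=12 .
\end{gather}
With $W=\frac12\mathrm{tr}\,mM$, the solution is $M=2Sm^{-1}$ and $B=C=0$, so $a_G=12/2^4=3/4$. The condensate is $2^{-1/2}3^{1/4}\Lambda_L^3$. This is the value obtained from monopoles on $\mathbb R^3\times S^1$ in \cite{DHK}.

As an example beyond the confining range, take six flavours and the general renormalisable superpotential $W=\frac12\mathrm{tr}\,mM+\sum_{i<j<k}g^{ijk}B_{ijk}$. Both $r_i$ and $\eta$ have dimension six. By dimensions and flavour symmetry, the exact deformation of $r_i$ is a multiple of $\eta$ times the unique quadratic covariant of $g$ in the adjoint of $SU(6)$.

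This covariant is non-zero in some completely Higgsed vacuum, so the multiple is given by (\ref{const}). Indeed, take the $Q_i$ orthogonal and of equal length, with $g$ proportional to the restriction of the three-form to their span. The $F$-terms then vanish for a suitable $m$ proportional to the identity.

To evaluate (\ref{const}), it suffices to take $W=g_1B_{123}+g_2B_{456}$ and the component $r_{1;23456}$. Let $\mathbf x_j$ be $\mathbf x$ with $x_j$ replaced by $y_j$, and let $\mathbf y_j$ be $\mathbf y$ with $y_j$ replaced by $x_j$. Then $\mathbf x_j\mathbf y_k=\delta_{jk}\prod_ix_iy_i$. The $\nu_0\nu_1$ term of $\iota_1\hat B\wedge\hat B-2\hat M_1\wedge\hat C$ is
\begin{gather}
(16+24)\,\nu_0\nu_1\,(5\mathbf x_1-\mathbf x_2-\dots-\mathbf x_6).
\end{gather}
The $\nu_2\nu_3$ term of $\frac14g_1g_2\hat B_{123}\hat B_{456}$ is
\begin{gather}
2g_1g_2\,\nu_2\nu_3\,(\mathbf y_4+\mathbf y_5+\mathbf y_6-\mathbf y_1-\mathbf y_2-\mathbf y_3).
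\end{gather}
The Grassmann integral is thus $5\cdot(-\frac13)\cdot80\cdot(-6)\,g_1g_2=800\,g_1g_2$. Multiplying by $c_G/5$ gives the exact relation
\begin{gather}
r_{1;23456}=12\,\Lambda^6g_1g_2 ,
\end{gather}
which fixes all components for all $g$ and $m$.

The theories with $T=h$ also include $F_4$ with three $\mathbf{26}$'s, $E_6$ with four $\mathbf{27}$'s and $E_7$ with three $\mathbf{56}$'s. Cho \cite{Cho} found that each has a single constraint, but did not determine its coefficients. Their matter is of fundamental type. Equations (\ref{kappa}) and (\ref{weff}) therefore give the exact glueball superpotential in terms of the classical relation alone, with no chain of Higgsings to be followed. The classical polynomials themselves are not expanded here. For $E_8$ there is no matter of fundamental type, and (\ref{higgs}) is to be used with the general form (\ref{main}).

\section{Discussion}
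\label{disc}
Equation (\ref{main}) supplies the non-perturbative part of the chiral ring at one-instanton order, for any simple group, matter content and superpotential. Apart from the representation theory in the integrand, the gauge group enters only through the number $c_G$. The consequences are the Veneziano-Yankielowicz term (\ref{higgs}) of a completely Higgsed vacuum and, for $T=h$, the exact results (\ref{exact}) and (\ref{weff}). Neither requires an unbroken gauge group.

It may seem surprising that small instantons give the correct condensate, since the strong-coupling instanton calculation is known not to do so. The present formula displays the difference. In pure $SU(2)$, the top component of $S$ is the topological density, which corresponds to $\omega_S=6u$. Equation (\ref{moment}) then gives $36/45=4/5$, the familiar strong-coupling value \cite{AKMRV,DHK}. But small instantons compute only the difference $\langle a\rangle\langle b\rangle-\langle ab\rangle$. The composite $S^2$ is not identically zero as a polynomial in the fields, so there is no reason to discard it. The relations $f$ used above do vanish identically.

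Some limitations should be noted. For $T>h$, the results hold at first order in $\eta$ and at solutions of the classical $F$-term equations. Terms proportional to $\eta S$ are therefore not seen, unless symmetry excludes them, as in the $G_2$ example. The pure gauge superpotential (\ref{vy}) is derived only for groups which have a massive theory with a deformed constraint. For orthogonal groups of large rank and for $E_8$, one still relies on \cite{GW,DHK}.

Finally, the failure of integrability found in \cite{AE} suggests that the generalised Konishi anomaly itself receives instanton corrections. It is natural to guess that these are given by an expression like (\ref{main}), with the free propagator replaced by the matter propagator in the instanton background. This has not been shown here.

\begin{thebibliography}{99}
\bibitem{DV} R.~Dijkgraaf and C.~Vafa, \emph{A perturbative window into non-perturbative physics}, hep-th/0208048.
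\bibitem{Konishi} K.~Konishi, Phys.\ Lett.\ B {\bf 135} (1984) 439.
\bibitem{CDSW} F.~Cachazo, M.~R.~Douglas, N.~Seiberg and E.~Witten, \emph{Chiral rings and anomalies in supersymmetric gauge theory}, hep-th/0211170.
\bibitem{VY} G.~Veneziano and S.~Yankielowicz, Phys.\ Lett.\ B {\bf 113} (1982) 231.
\bibitem{GW} B.~M.~Gripaios and J.~F.~Wheater, \emph{Veneziano-Yankielowicz superpotential terms in $\mathcal N=1$ SUSY gauge theories}, hep-th/0307176.
\bibitem{BINOR} A.~Brandhuber, H.~Ita, H.~Nieder, Y.~Oz and C.~R\"omelsberger, \emph{Chiral rings, superpotentials and the vacuum structure of $\mathcal N=1$ supersymmetric gauge theories}, hep-th/0303001.
\bibitem{DHK} N.~M.~Davies, T.~J.~Hollowood and V.~V.~Khoze, \emph{Monopoles, affine algebras and the gluino condensate}, hep-th/0006011.
\bibitem{Seiberg} N.~Seiberg, \emph{Exact results on the space of vacua of four dimensional SUSY gauge theories}, hep-th/9402044.
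\bibitem{IP} K.~Intriligator and P.~Pouliot, \emph{Exact superpotentials, quantum vacua and duality in supersymmetric $Sp(N_c)$ gauge theories}, hep-th/9505006.
\bibitem{G2} I.~Pesando, hep-th/9506139; S.~B.~Giddings and J.~M.~Pierre, \emph{Some exact results in supersymmetric theories based on exceptional groups}, hep-th/9506196.
\bibitem{Cho} P.~Cho, \emph{Moduli in exceptional SUSY gauge theories}, hep-th/9712116.
\bibitem{GN} B.~Grinstein and D.~R.~Nolte, \emph{Systematic study of theories with quantum modified moduli}, I and II, hep-th/9710001 and hep-th/9803139.
\bibitem{AIVW} M.~Aganagic, K.~Intriligator, C.~Vafa and N.~P.~Warner, \emph{The glueball superpotential}, hep-th/0304271.
\bibitem{FMPT} F.~Fucito, J.~F.~Morales, R.~Poghossian and A.~Tanzini, \emph{$\mathcal N=1$ superpotentials from multi-instanton calculus}, hep-th/0510173.
\bibitem{Corley} S.~Corley, \emph{Notes on anomalies, baryons, and Seiberg duality}, hep-th/0305096.
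\bibitem{AE} P.~C.~Argyres and M.~Edalati, \emph{Generalized Konishi anomaly, Seiberg duality and singular effective superpotentials}, hep-th/0511272.
\bibitem{BW} C.~Beasley and E.~Witten, \emph{New instanton effects in supersymmetric QCD}, hep-th/0409149.
\bibitem{AE2} P.~C.~Argyres and M.~Edalati, \emph{$Sp(N)$ higher-derivative F-terms via singular superpotentials}, hep-th/0603025.
\bibitem{MPRY} Y.~Matsuo, J.~Park, C.~Ryou and M.~Yamamoto, \emph{D-instanton derivation of multi-fermion F-terms in supersymmetric QCD}, arXiv:0803.0798.
\bibitem{NSVZ} V.~A.~Novikov, M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Nucl.\ Phys.\ B {\bf 260} (1985) 157.
\bibitem{AKMRV} D.~Amati, K.~Konishi, Y.~Meurice, G.~C.~Rossi and G.~Veneziano, Phys.\ Rept.\ {\bf 162} (1988) 169.
\bibitem{SV} M.~Shifman and A.~Vainshtein, \emph{Instantons versus supersymmetry: fifteen years later}, hep-th/9902018.
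\bibitem{DHKM} N.~Dorey, T.~J.~Hollowood, V.~V.~Khoze and M.~P.~Mattis, \emph{The calculus of many instantons}, hep-th/0206063.
\bibitem{Kronheimer} P.~B.~Kronheimer, J.\ Diff.\ Geom.\ {\bf 32} (1990) 473.
\bibitem{MSY} D.~Martelli, J.~Sparks and S.-T.~Yau, \emph{Sasaki-Einstein manifolds and volume minimisation}, hep-th/0603021.
\bibitem{Luna} D.~Luna, \emph{Slices \'etales}, M\'em.\ Soc.\ Math.\ France {\bf 33} (1973) 81.
\bibitem{ILS} K.~Intriligator, R.~G.~Leigh and N.~Seiberg, \emph{Exact superpotentials in four dimensions}, hep-th/9403198.
\bibitem{FP} D.~Finnell and P.~Pouliot, \emph{Instanton calculations versus exact results in 4 dimensional SUSY gauge theories}, hep-th/9503115.
\bibitem{ADS} I.~Affleck, M.~Dine and N.~Seiberg, Nucl.\ Phys.\ B {\bf 241} (1984) 493.
\end{thebibliography}
\end{document}
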